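\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\title{Metric Dimension of Dual Polar Graphs in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the metric dimension of every classical dual polar graph
$\Gamma(q,d,e)$ up to an absolute constant factor. For all ranks $d\geq2$ and
all field orders, it has order $d^2q^e$ when $e>0$ and order $d^2q$ in the
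hyperbolic case $e=0$. Vazquez had found the order for fixed rank, $e>0$ and
$q\to\infty$. For large $q$ our bounds differ by a factor of about two,
uniformly in the rank. We also show that a leading constant need not exist.
For the symplectic graph of rank two, $\mu/q$ tends to $3$ along powers of $8$
but stays bounded away from $3$ along odd $q$. For the elliptic graph of rank
two we prove $\mu\sim3q^2$.
\end{abstract}

\section{Introduction}

A set $S$ of vertices in a connected graph $G$ is \emph{resolving} if no two
vertices have the same distances to all members of $S$. These members are
called \emph{landmarks}, and the least possible number of them is the
\emph{metric dimension} $\mu(G)$ \cite{Slater,HM}. Bailey and Cameron \cite{BC}
survey this parameter for distance-regular graphs.

The vertices of the dual polar graph $\Gamma(q,d,e)$ are the maximal singular
subspaces of a classical polar space of rank $d$ over $\F_q$, and the parameter
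$e$ records the type of the space. The number of vertices is about $q^A$, where
\[
 A=de+\binom d2.
\]
Bailey and Spiga \cite{BS} bounded $\mu$ by the rank of an incidence matrix,
which is exponential in $d$. For $e>0$, Babai's bound for primitive
distance-regular graphs \cite{Babai}, \cite[Theorem~3.22]{BC} gives
$O(d^3q^e\log q)$. The closest earlier work is that of Vazquez \cite{Vaz}. For
fixed $d\geq2$, fixed $e>0$ and $q\to\infty$, he proved
\begin{equation}\label{eq:old}
 \Bigl(\frac Ae+o(1)\Bigr)q^e\leq\mu(\Gamma(q,d,e))\leq
 \Bigl(\Bigl\lfloor\frac{2A}{\min\{1,e\}}\Bigr\rfloor+1\Bigr)(q^e+1).
\end{equation}
He asked for the leading constant, for the behavior in growing rank, and for a
treatment of $e=0$.

More is known in rank two, where the graphs come from generalized quadrangles.
Work of Gravier et al.\ \cite{GPRSV} and H\'eger et al., summarized in
\cite[Sec.~4]{BS}, gives the upper bounds $4q$ for type $Q(4,q)$, $5q-2$ for
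type $W(3,q)$ ($4q$ if $q$ is even), and $4q^2+q-5$ for type $Q^-(5,q)$. See
\cite{IdGQ} for further recent bounds on quadrangles.

We keep the two basic tools of \cite{Vaz}. The lower bound uses entropy, as in
the coin-weighing problem \cite{ER}, and the upper bound uses random pencils of
generators. (H\'eger and Nagy \cite{HN} had used random lines in a similar way
to build strong blocking sets.) The main new step is an exact count of how
often a given point lies in the member of a random pencil nearest to a given
vertex. It involves no constant depending on the rank. It also shows that the
loss from $e$ to $\min\{1,e\}$ in \eqref{eq:old} comes only from adjacent
pairs, which can be treated separately.

\subsection*{Main results}

Put $s=q^e$ if $e>0$, and $s=q$ if $e=0$.

\begin{theorem}\label{thm:order}
For every classical type, every $d\geq2$ and every admissible $q$,
\[
 \tfrac1{16}\,d^2s\leq\mu(\Gamma(q,d,e))\leq13\,d^2s.
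\]
\end{theorem}

\begin{theorem}\label{thm:constants}
As $q\to\infty$, uniformly in $d\geq2$,
\[
 (1-o(1))\,\lambda s\leq\mu(\Gamma(q,d,e))\leq(1+o(1))\,\kappa s,
\]
where $\lambda$ and $\kappa$ are given in the following table.
\end{theorem}

\begin{center}
\small
\begin{tabular}{lllll}
\toprule
Type & $e$ & $\lambda$ & $\kappa$ & Upper constant in \eqref{eq:old}\\
\midrule
$Q^+(2d-1,q)$ & $0$ & $d(d-1)$ & $2d(d-1)$ & none\\
$H(2d-1,q)$ & $1/2$ & $d^2$ & $2d^2$ & $2d^2+1$\\
$W(2d-1,q)$, $Q(2d,q)$ & $1$ & $d(d+1)/2$ & $d(d+1)$ & $d(d+1)+1$\\
$H(2d,q)$ & $3/2$ & $\lceil d(d+2)/3\rceil$ & $\lfloor2d(d+2)/3\rfloor$ & $d(d+2)+1$\\
$Q^-(2d+1,q)$ & $2$ & $\lceil d(d+3)/4\rceil$ & $d(d+3)/2+d-2$ & $d(d+3)+1$\\
\bottomrule
\end{tabular}
\end{center}

For $e>0$ we have $\lambda=\lceil A/e\rceil$. The ratio $\kappa/\lambda$ is at
most $2$, except in the elliptic case, where it is at most $2+4/d$. In
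\eqref{eq:old} the corresponding ratio exceeds $3$ for $e=3/2$ and $4$ for
$e=2$. In rank two, special constructions do better than $\kappa$, and we can
say more.

\begin{theorem}\label{thm:ranktwo}
Let $d=2$ and $q\to\infty$.
\begin{enumerate}
\item[(a)] In type $Q^-(5,q)$, $(3-o(1))q^2\leq\mu\leq3q^2+2q-1$.
\item[(b)] In type $Q(4,q)$ with $q$ a cube, and in type $W(3,q)$ with $q$ a
power of $8$, $\mu=(3+o(1))q$.
\item[(c)] There is a constant $c>0$ such that $\mu\geq(3+c)q$ in type
$W(3,q)$ for all sufficiently large odd $q$.
\end{enumerate}
In particular, $\mu/q$ has no limit in type $W(3,q)$.
\end{theorem}

Theorem~\ref{thm:order} settles the order of magnitude in the second and third
questions of \cite{Vaz}. Theorem~\ref{thm:ranktwo} shows that the constant
sought in the first question can depend on the arithmetic of the field. Its
part (b) rests on a construction from \cite{BCMP}. We do not close the factor
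of two in general rank.

\subsection*{Organization}

Section~\ref{sec:prelim} recalls the geometry. Section~\ref{sec:lower} proves
the lower bounds, and Section~\ref{sec:upper} proves the upper bounds for
$e>0$. Section~\ref{sec:hyp} treats the remaining upper bound and completes
Theorems~\ref{thm:order} and~\ref{thm:constants}. Section~\ref{sec:two} proves
Theorem~\ref{thm:ranktwo}.

\section{Generators, distance, and gates}\label{sec:prelim}

We take the following facts from \cite[Sec.~9.4]{BCN}. Dimensions are
vector-space dimensions, and \emph{singular} means totally isotropic or totally
singular, according to the form. Singular subspaces of dimensions $1$, $d-1$
and $d$ are \emph{points}, \emph{panels} and \emph{generators}. Generators
$X,Y$ are at distance $d-\dim(X\cap Y)$, and they are \emph{opposite} if
$X\cap Y=0$. The \emph{pencil} $\C(H)$ of a panel $H$ consists of the $q^e+1$
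generators containing $H$. For a point $p$, the residue $p^\perp/p$ is a polar
space of the same type and rank $d-1$. The graph is bipartite when $e=0$. In
the Hermitian types $q$ is a square, so $q^e\geq2$ whenever $e>0$.

Write $[m]=(q^m-1)/(q-1)$. There are
$q^{ie+\binom i2}\genfrac{[}{]}{0pt}{}{d}{i}_q$ generators at distance $i$ from
a generator $W$. By the $q$-binomial theorem,
\begin{equation}\label{eq:gf}
 \sum_Xx^{\dim(X\cap W)}=\prod_{j=0}^{d-1}(x+q^{e+j}).
\end{equation}
Thus the number of generators is $N=N_d=\prod_{j=0}^{d-1}(1+q^{e+j})$, and a
uniformly random generator $X$ satisfies
\begin{equation}\label{eq:mean}
 \E\dim(X\cap W)=\sum_{j=0}^{d-1}\frac1{1+q^{e+j}}\leq\frac{q^{1-e}}{q-1}.
\end{equation}
If $e>0$, then $\sum_{j\geq0}q^{-e-j}\leq1$, so
\begin{equation}\label{eq:N}
 q^A\leq N\leq\exp(1)\,q^A<\sqrt8\,q^A.
\end{equation}

The next lemma is the standard gate property of a dual polar space.

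\begin{lemma}\label{lem:gate}
Let $H$ be a panel and $U$ a generator. Then $g_H(U):=H+(U\cap H^\perp)$ is a
generator, and $\dim(U\cap g_H(U))=\dim(U\cap H)+1$. Every other $W\in\C(H)$
satisfies $U\cap W=U\cap H$.
\end{lemma}

\begin{proof}
Since $U\cap H$ is orthogonal to $U$, the codimension of $U\cap H^\perp$ in $U$
is at most $d-1-\dim(U\cap H)$. Hence $\dim(U\cap H^\perp)\geq\dim(U\cap H)+1$.
The subspace $g_H(U)$ is singular, so it has dimension at most $d$, and
equality holds. For $W\in\C(H)$ we have
$U\cap W\subseteq U\cap H^\perp\subseteq g_H(U)$. Both assertions follow,
because distinct members of $\C(H)$ meet in $H$.
\end{proof}

We call $g_H(U)$ the \emph{gate} of $U$ on $\C(H)$. It is the unique member $W$
of the pencil with $U\cap W\not\subseteq H$. The distances from $U$ to the
members of the pencil determine both the gate and $\dim(U\cap H)$.

\section{Entropy and the lower bounds}\label{sec:lower}

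Write $\Ent$ for Shannon entropy with natural logarithms. To obtain bounds that
are uniform in the rank, we estimate entropy by the mean.

\begin{lemma}\label{lem:entropy}
If $Y$ takes nonnegative integer values and $\E Y\leq m$, where $m>0$, then
$\Ent(Y)\leq m\bigl(1+\ln(1+1/m)\bigr)$.
\end{lemma}

\begin{proof}
Gibbs' inequality, applied with the geometric distribution of mean $m$, gives
$\Ent(Y)\leq\ln(1+m)+\E Y\cdot\ln(1+1/m)$. Now use $\ln(1+m)\leq m$.
\end{proof}

\begin{proposition}\label{prop:entropy}
For all $d\geq2$ and all admissible $q$,
\[
 \mu\geq\frac{Aq^e(1-1/q)\ln q}{1+\ln(1+q^e)}\quad\text{if }e>0,
 \qquad
 \mu\geq\frac{2A(q-1)\ln q}{1+\ln(2q-1)}\quad\text{if }e=0.
\]
\end{proposition}

\begin{proof}
Let $S$ be resolving, let $X$ be a uniform generator, and put
$h_W=\dim(X\cap W)$. The variables $h_W$ with $W\in S$ determine $X$, so
$A\ln q\leq\ln N\leq\sum_{W\in S}\Ent(h_W)$. For $e>0$, apply
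Lemma~\ref{lem:entropy} with $m=q^{1-e}/(q-1)$, using \eqref{eq:mean} and
$1/m\leq q^e$.

Now let $e=0$. The side of the bipartition containing $X$ determines the parity
of every $h_W$. Since $N\geq2q^A$, we get
\[
 A\ln q\leq\ln N-\ln2\leq\sum_{W\in S}\Ent(\lfloor h_W/2\rfloor).
\]
Each $h_W$ is odd with probability $1/2$, so \eqref{eq:mean} gives
\[
 \E\lfloor h_W/2\rfloor=\frac12\sum_{j=1}^{d-1}\frac1{1+q^j}\leq\frac1{2(q-1)}.
\]
Apply Lemma~\ref{lem:entropy} with $m=1/(2q-2)$.
\end{proof}

In fixed rank the constant $A/e$ can be rounded up. The argument is a count of
a kind familiar in diameter two; compare \cite{GPRSV,Beke}. Given $S$, let
$f(X)$ be the number of landmarks $W$ with $W\cap X\neq0$.

\begin{proposition}\label{prop:count}
Fix $d\geq2$ and $e>0$, and put $t=\lceil A/e\rceil$. If $S$ is resolving and
$|S|=O(q^e)$, then only $O(q^{e(t-1)})$ vertices have $f(X)<t$. Consequently
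$\mu\geq(t-o(1))q^e$ as $q\to\infty$.
\end{proposition}

\begin{proof}
At most $\sum_{j<t}(d|S|)^j=O(q^{e(t-1)})$ distance vectors have fewer than $t$
entries different from $d$. This number is $o(N)$, since $e(t-1)<A$. Thus
$\E f(X)\geq t-o(1)$. On the other hand, \eqref{eq:mean} gives
$\E f(X)\leq(1+o(1))|S|q^{-e}$.
\end{proof}

\section{Random pencils and the upper bounds}\label{sec:upper}

Throughout this section $e>0$, and $H$ is a uniformly random panel. Counting
pairs $H\subset W$ shows that the number of panels is
\begin{equation}\label{eq:panels}
 \frac{N[d]}{q^e+1}=\frac{N_{d-1}\,[d]\,(q^{e+d-1}+1)}{q^e+1}.
\end{equation}
If two generators have the same gate, then each has a point in that gate
outside $H$. We therefore start with a single point.

\begin{lemma}\label{lem:point}
Put
\[
 \alpha=\frac{q^{d-1}-1}{[d](q^{e+d-1}+1)},\qquad
 \beta=\frac{q^{d-1}(q^e+1)}{[d](q^{e+d-1}+1)}=\alpha+\frac1{[d]}.
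\]
For every point $p$ we have $\Prob(p\subseteq H^\perp,\ p\not\subseteq H)=\beta$.
For every generator $U$ not containing $p$ we have
$\Prob(p\subseteq g_H(U),\ p\not\subseteq H)=\alpha$.
\end{lemma}

\begin{proof}
A panel in the first event is specified by the generator $W=H+p$ and a
hyperplane of $W$ not containing $p$. There are $N_{d-1}q^{d-1}$ choices, and
division by \eqref{eq:panels} gives $\beta$.

In the second event we also need $W=g_H(U)$, that is,
$W\cap U\not\subseteq H$. Put $a=\dim(W\cap U)$. As $p\not\subseteq U$, exactly
$q^{d-1}-q^{d-1-a}$ hyperplanes of $W$ contain neither $p$ nor $W\cap U$. The
subspace $U'=p+(U\cap p^\perp)$ is a generator, and $W\cap U'=p\oplus(W\cap U)$.
So $a$ is the dimension of $(W/p)\cap(U'/p)$ in the residue of $p$. By
\eqref{eq:gf} in rank $d-1$, the average of $q^{-a}$ over the generators
$W\supseteq p$ is
\[
 \prod_{j=0}^{d-2}\frac{q^{-1}+q^{e+j}}{1+q^{e+j}}=\frac{q^e+q^{1-d}}{q^e+1}.
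\]
Hence the second event contains $N_{d-1}(q^{d-1}-1)/(q^e+1)$ panels. Division
by \eqref{eq:panels} gives $\alpha$.
\end{proof}

\begin{lemma}\label{lem:pair}
If $U$ and $V$ are at distance $i\geq1$, then
$\Prob(g_H(U)=g_H(V))\leq q^{-e}+q^{-i}$.
\end{lemma}

\begin{proof}
If the gates agree, some point of $V$ lies in $g_H(U)$ but not in $H$. By
Lemma~\ref{lem:point}, each of the $[d-i]$ points of $U\cap V$ does so with
probability at most $\beta$. Each other point of $V$ does so with probability
$\alpha$. The sum of these bounds is
\[
 [d]\alpha+[d-i](\beta-\alpha)
 =\frac{q^{d-1}-1}{q^{e+d-1}+1}+\frac{[d-i]}{[d]}\leq q^{-e}+q^{-i}.\qedhere
\]
\end{proof}

Adjacent pairs are handled one pencil at a time. Say that $H$ \emph{collapses}
a panel $K$ if $K\cap H^\perp\not\subseteq H$.

\begin{lemma}\label{lem:collapse}
A given panel $K$ is collapsed by $H$ with probability at most
$q^{-1}+q^{-1-e}$. If $H$ does not collapse $K$, then $g_H$ is injective on
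$\C(K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:point}, the probability is at most
$[d-1]\beta\leq q^{-1}(1+q^{-e})$. Suppose $H$ does not collapse $K$, and
distinct $U,V\in\C(K)$ have the same gate. Choose points
$p\subseteq U\cap H^\perp$ and $p'\subseteq V\cap H^\perp$ outside $H$. Neither
lies in $K$, so $U=K+p$ and $V=K+p'$. Both points lie in the common gate, so
they are orthogonal. Then $U+V$ is singular of dimension $d+1$, which is
impossible.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $d\geq2$, $e>0$, admissible $q$, and integers $k\geq1$,
\begin{equation}\label{eq:upper}
 \mu\leq k(q^e+1)+N[d]\,(q^{-1}+q^{-1-e})^k+\tfrac12N^2(q^{-e}+q^{-2})^k.
\end{equation}
\end{theorem}

\begin{proof}
Choose panels $H_1,\dots,H_k$ independently and uniformly, and take all members
of their pencils as landmarks. These distinguish any two vertices whose gates
differ on some $\C(H_j)$. Add the whole pencil of each panel that is collapsed
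by every $H_j$. By Lemma~\ref{lem:collapse}, all adjacent pairs are now
distinguished. Finally, add one vertex from each nonadjacent pair whose gates
agree on every $\C(H_j)$. The resulting set is resolving. By
\eqref{eq:panels} and Lemmas~\ref{lem:pair} and~\ref{lem:collapse}, its
expected size is at most the right side of \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $d\geq2$ and $e>0$.
\begin{enumerate}
\item[(a)] For all admissible $q$, $\mu\leq(5A+9)(q^e+1)$.
\item[(b)] As $q\to\infty$, $\mu\leq(1+o(1))\kappa q^e$ uniformly in $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Both quantities raised to the power $k$ in \eqref{eq:upper} are at most
$q^{-2/5}$. Indeed, the first is at most $\frac32q^{-1}$, and so is the second
if $e\geq1$. If $e=1/2$, then $q\geq4$ and the second is at most
$\frac98q^{-1/2}$. Also $[d]\leq N$, and $N^2\leq q^{2A+3}$ by \eqref{eq:N}.
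For $k=\lceil5A\rceil+8$, the last two terms of \eqref{eq:upper} therefore sum
to at most $3/2$. This gives (a), since $k\leq5A+17/2$ and $q^e+1\geq3$.

(b) We first check that
\begin{equation}\label{eq:kappa}
 A+d-1-\kappa\leq e-\tfrac12,\qquad 2A-e\kappa\leq e-\tfrac12.
\end{equation}
For $e\leq1$ we have $\kappa=2A/e$, and both left sides are at most $0$. For
$e=3/2$ we have $\kappa\geq(4A-2)/3$, and they are at most $(2-(d-2)^2)/6$ and
$1$. For $e=2$ we have $\kappa=A+d-2$, and they equal $1$ and $4-2d$.

By \eqref{eq:N}, the last two terms of \eqref{eq:upper} are
\begin{equation}\label{eq:error}
 O\bigl(q^{A+d-1}(2q^{-1})^k+q^{2A}(2q^{-e})^k\bigr),
\end{equation}
with an absolute implied constant. It suffices to treat sequences along which
$d$ is constant and sequences along which $d\to\infty$. If $d$ is constant,
take $k=\kappa$. Then \eqref{eq:error} is $O_d(q^{e-1/2})$ by
\eqref{eq:kappa}.

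If $d\to\infty$, fix $\eps>0$ and take $k=\lceil(1+\eps)\kappa\rceil$. Once $q$
is large in terms of $\eps$, we have $(2q^{-1})^k\leq q^{-\kappa}$ and
$(2q^{-e})^k\leq q^{-e\kappa}$. So \eqref{eq:error} is $O(q^{e-1/2})$. Since
$\kappa\to\infty$ and $\eps$ is arbitrary, (b) follows.
\end{proof}

\begin{remark}\label{rem:almost}
Fix $d$ and take $k=\lfloor A/e\rfloor+1>d$ random pencils. A given vertex
shares its distance vector with another vertex with probability at most
$[d](2q^{-1})^k+N(2q^{-e})^k=o(1)$. So at most $\lambda+1$ pencils suffice to
identify all but $o(N)$ vertices. Any substantial improvement of the lower
bound must therefore come from a vanishing fraction of the vertices.
\end{remark}

\section{The hyperbolic family and the general theorems}\label{sec:hyp}

Hyperbolic pencils have only two members, and we reduce this case to the
parabolic one. The relation between the two graphs is classical
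\cite[Sec.~9.4C]{BCN}.

\begin{proposition}\label{prop:hyp}
For $d\geq3$, the metric dimension in type $Q^+(2d-1,q)$ is at most twice that
in type $Q(2d-2,q)$.
\end{proposition}

\begin{proof}
Let $z$ be a nonsingular vector of the hyperbolic space, so that $z^\perp$ is
parabolic of rank $d-1$. Each hyperbolic generator $X$ satisfies $X^\perp=X$,
and hence $X\not\subseteq z^\perp$. Thus $X'=X\cap z^\perp$ is a parabolic
generator.

Let $S'$ resolve the parabolic graph. Each $H\in S'$ is a panel of the
hyperbolic space. Put $S=\bigcup_{H\in S'}\C(H)$, so that $|S|\leq2|S'|$. By
Lemma~\ref{lem:gate}, the distances from $X$ to $S$ determine
$\dim(X\cap H)=\dim(X'\cap H)$ for every $H\in S'$. They therefore determine
$X'$. The two generators containing $X'$ lie on different sides of the
bipartition, so the parity of any one distance then determines $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
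For $q\geq2$, both denominators in Proposition~\ref{prop:entropy} are at most
$1+\ln(1+q^2)\leq4\ln q$. Moreover $A\geq d^2/2$ if $e>0$, and
$2A\geq d^2/2$ if $e=0$. The lower bound follows from $1-1/q\geq1/2$.

For $e>0$, the upper bound follows from Corollary~\ref{cor:upper}(a), since
$A\leq5d^2/4$ and $q^e+1\leq3q^e/2$. For $e=0$ and $d\geq3$,
Proposition~\ref{prop:hyp} and the same corollary give
$\mu\leq2\bigl(5\binom d2+9\bigr)(q+1)\leq13d^2q$. For $e=0$ and $d=2$, the
graph is $K_{q+1,q+1}$, which has $\mu=2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
The upper bound follows from Corollary~\ref{cor:upper}(b),
Proposition~\ref{prop:hyp}, and the value $2q$ just noted. For $e=0$, the lower
bound is Proposition~\ref{prop:entropy}. For $e>0$, use
Proposition~\ref{prop:count} along sequences with $d$ constant. Along sequences
with $d\to\infty$, use Proposition~\ref{prop:entropy} and
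$\lceil A/e\rceil\sim A/e$.
\end{proof}

\section{The leading constant in rank two}\label{sec:two}

Let $d=2$. The vertices and pencils are now the points and lines of the dual
generalized quadrangle. Each vertex lies in $q+1$ pencils, and two pencils
share at most one vertex. A vertex outside a pencil is adjacent to exactly one
of its members, so every triangle lies in a pencil. We use three standard facts
\cite[Sec.~3.2]{PT}: $Q^-(5,q)$ is dual to $H(3,q^2)$, $W(3,q)$ is dual to
$Q(4,q)$, and $W(3,q)\cong Q(4,q)$ for even $q$.

Since $\lambda=3$ for both $e=1$ and $e=2$, Proposition~\ref{prop:count} gives
the lower bounds in parts (a) and (b) of Theorem~\ref{thm:ranktwo}.

\subsection{Two cases in which the constant is three}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}(a)]
Regard the vertices as the points of $H(3,q^2)\subset\PG(3,q^2)$, and let
``line'' mean a line of this quadrangle. Choose a line $L_1$, distinct points
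$a,b$ on it, and further lines $L_2$ through $a$ and $L_3$ through $b$. Let $S$
contain all points of $L_1\cup L_2\cup L_3$. On each of the remaining $q-1$
lines through $a$, add one point other than $a$, and do the same for $b$. Then
$|S|=3q^2+2q-1$.

Landmarks are identified by a zero distance, so let $x\notin S$. Its distance
vector shows whether it is adjacent to $a$ or to $b$. It also gives the unique
neighbor $c_i$ of $x$ on each $L_i$.

Suppose $x$ is adjacent to $a$. Of the added points on lines through $a$, only
the one on the line $ax$ is adjacent to $x$, so this line is known. It is
disjoint from $L_3$, since the quadrangle has no triangles. Hence $x$ is the
unique neighbor of $c_3$ on it. The case where $x$ is adjacent to $b$ is
symmetric.

Otherwise $c_1$ and $c_2$ are distinct points of the plane $a^\perp$. The point
$c_3$ is outside this plane, because $L_3\cap a^\perp=b$. So $c_1,c_2,c_3$ span
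the plane $x^\perp$, which determines $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}(b)]
In both cases the vertices may be taken to be all points of $\PG(3,q)$, with
adjacency given by a symplectic polarity. Write $q=r^3$. Bartoli, Cossidente,
Marino and Pavese \cite[Main Theorem~(i)]{BCMP} proved that $\PG(3,r^3)$
contains a set $S$ of $3(r+1)(r^2+1)$ points such that every plane $\pi$ is
spanned by $\pi\cap S$. The distance vector of $x$ determines $x^\perp\cap S$,
hence $x^\perp$, and hence $x$. So $\mu\leq3q+O(q^{2/3})$.
\end{proof}

\subsection{Odd characteristic}

For the rest of this section the type is $W(3,q)$ with $q$ odd. We show that a
resolving set of size about $3q$ must essentially consist of three pencils, and
then that three pencils cannot work.

The first step uses the following known property \cite[Sec.~3.3]{PT}. It has
also been used to bound maximal partial ovoids \cite{CDFS}.

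\begin{lemma}\label{lem:triad}
Three pairwise opposite vertices have at most two common neighbors.
\end{lemma}

\begin{proof}
Regard the vertices as points of $Q(4,q)$. The three points span a plane $\pi$,
and their common neighbors are the singular points of the projective line
$\pi^\perp$. If there were three of these, then $\pi^\perp$ would be singular.
As the rank is two, all singular points of $\pi$ would then lie on $\pi^\perp$.
The original three points would be adjacent, a contradiction.
\end{proof}

\begin{lemma}\label{lem:structure}
Suppose that, along a sequence of odd $q\to\infty$, there are resolving sets
$S$ with $|S|=(3+o(1))q$. Then all but $o(q)$ members of $S$ lie in the union
of three pencils.
\end{lemma}

\begin{proof}
Here ``almost every landmark'' means all but $o(q)$ of them. We have
$\sum_Xf(X)=|S|(q^2+q+1)=3N+o(q^3)$. By Proposition~\ref{prop:count}, only
$O(q^2)$ vertices have $f(X)<3$. It follows that
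\[
 \sum_{X:\,f(X)\geq4}f(X)\leq4\sum_X\max\{f(X)-3,0\}=o(q^3).
\]
Let $b(W)$ be the number of neighbors $X$ of $W$ with $f(X)\geq4$. Then
$\sum_{W\in S}b(W)=o(q^3)$, so almost every landmark has $b(W)=o(q^2)$.

Fix such a landmark $W$, and let $T$ be the set of landmarks opposite $W$. For
each of the $q(q+1)$ neighbors $X$ of $W$, let $m(X)$ count the members of $T$
adjacent to $X$. Opposite vertices have $q+1$ common neighbors, so
$\sum m(X)=(q+1)|T|$.

Two distinct members of $T$ have at most two common neighbors adjacent to $W$.
If they are opposite, this is Lemma~\ref{lem:triad}. If they are adjacent,
their common neighbors lie in one pencil, which contains just one neighbor of
$W$. Hence $\sum m(X)^2\leq(q+1)|T|+2|T|^2=O(q^2)$. Since $m(X)\geq3$ implies
$f(X)\geq4$, the Cauchy--Schwarz inequality gives
\[
 (q+1)|T|\leq2q(q+1)+\Bigl(b(W)\sum m(X)^2\Bigr)^{1/2}=(2+o(1))q^2.
\]
Thus almost every landmark is adjacent to at least $(1-o(1))q$ landmarks.

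We next show that these neighbors are concentrated in one pencil. Order the
pencils through $W$ by how many landmarks they contain. Let $r(W)$ count the
landmarks adjacent to $W$ outside the two fullest pencils. There are at least
$r(W)^3$ ordered triples of landmarks adjacent to $W$ that lie in three
different pencils through $W$. Each such triple is pairwise opposite. By
Lemma~\ref{lem:triad}, $\sum_{W\in S}r(W)^3\leq2|S|^3=O(q^3)$. So
$r(W)\leq q^{5/6}$ for almost every landmark.

Call a pencil \emph{rich} if it contains at least $q^{2/3}$ landmarks. Any $j$
rich pencils cover at least $jq^{2/3}-\binom j2$ landmarks, so there are fewer
than $\lceil4q^{1/3}\rceil$ of them. Consequently only $O(q^{2/3})$ vertices
lie in two rich pencils.

Together, these estimates show that almost every landmark lies in a pencil
containing $(1-o(1))q$ landmarks. There are at most three such pencils, since
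four of them would cover $(4-o(1))q$ landmarks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}(c)]
Suppose the statement is false. By Proposition~\ref{prop:count}, there is then
a sequence as in Lemma~\ref{lem:structure}. The panels of $W(3,q)$ are all the
points of $\PG(3,q)$. So there are distinct points $p_1,p_2,p_3$ and a set $E$
of size $o(q)$ with
\[
 S\subseteq\C(p_1)\cup\C(p_2)\cup\C(p_3)\cup E.
\]
The subspace $R=(p_1+p_2+p_3)^\perp$ is nonzero.

Suppose first that $R$ contains a point $p\notin\{p_1,p_2,p_3\}$. Every member
of $\C(p_i)$ has gate $p+p_i$ on $\C(p)$. Hence at most $3+|E|$ members of
$\C(p)$ are gates of landmarks. For large $q$, at least two members are not. By
Lemma~\ref{lem:gate}, these two have the same distance vector, a contradiction.

Otherwise $R$ is a single point, say $R=p_1$. Then $Y=p_2+p_3$ is a complement
to $p_1$ in $p_1^\perp$, so $Y$ is nondegenerate and $p_1\subseteq Y^\perp$.
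Let $\sigma$ be the isometry acting as $-1$ on $Y$ and as $1$ on $Y^\perp$. As
$q$ is odd, the generators fixed by $\sigma$ are exactly the $(q+1)^2$ joins of
a point of $Y$ and a point of $Y^\perp$. Every generator through a point of $Y$
or of $Y^\perp$ is such a join. So $\sigma$ fixes every landmark outside $E$.

If $X\neq\sigma X$, some member of $E$ must therefore distinguish $X$ from
$\sigma X$, and so it meets one of them. This gives
\[
 N-(q+1)^2\leq2|E|(q^2+q+1)=o(q^3),
\]
contrary to $N=(q+1)(q^2+1)$.
\end{proof}

\section{Further questions}

\begin{enumerate}
\item[(1)] Does $\mu/(\lambda s)$ converge when $d$ and $q$ both tend to
infinity? By Theorem~\ref{thm:constants}, all its limit points lie in $[1,2]$.
A similar factor of two separates the bounds for strong blocking sets in
projective spaces of large dimension \cite{FS,HN}.
\item[(2)] What are the limit points of $\mu/q$ in type $W(3,q)$ for odd $q$?
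They lie in $[3+c,5]$, by Theorem~\ref{thm:ranktwo} and \cite{GPRSV}.
\item[(3)] For fixed $q$ and a fixed type, does $\mu/d^2$ converge as
$d\to\infty$?
\end{enumerate}

\end{document}
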